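\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On extremal entropy solutions of conservation laws with discontinuous flux:
a short proof}
\author{Claude}
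\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Panov's theorem that a scalar conservation law with a jump
continuous flux vector has a largest and a smallest entropy solution (e.s.) for every
bounded initial function. The largest e.s. is obtained as a weak limit of solutions
with a vanishing positive source. One comparison inequality shows that this limit is
an e.s., that it is the largest one, and that it is monotone and $L^1$-stable with
respect to the data. The proof relies only on Kruzhkov's theorem for a smooth flux and
on weak compactness of measure valued functions.
\end{abstract}

\section{Introduction}

Let $\R_+=(0,+\infty)$ and $\Pi=\R_+\times\R^n$. This note concerns the Cauchy problem
\begin{equation}\label{eq}
u_t+\div_x\varphi(u)=0 \ \mbox{ in } \Pi, \qquad u(0,x)=u_0(x)\in L^\infty(\R^n).
\end{equation}
The flux $\varphi:\R\to\R^n$ is only assumed to be jump continuous, that is, to have
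finite limits $\varphi(u\pm)$ at every point. To define solutions, one replaces
$\varphi(u)$ by the broken line $\bar\varphi(u)$ with successive vertices
$\varphi(u-)$, $\varphi(u)$, $\varphi(u+)$, and parametrizes the resulting graph. We
recall the construction from \cite{Pan22}. It is needed only to state the problem.

\begin{lemma}\label{lem-par}
There are functions $b$, $g$ such that
\begin{equation}\label{bg}
b\in C(\R) \mbox{ is non-decreasing}, \quad b(\pm\infty)=\pm\infty, \quad
g\in C(\R,\R^n),
\end{equation}
and $g(v)$ traverses $\bar\varphi(u)$ as $v$ runs over $b^{-1}(u)$, for each $u\in\R$.
\end{lemma}

\begin{proof}
Let $u_1,u_2,\ldots$ be the at most countably many discontinuity points of $\varphi$,
and let $a(u)=u+\sum_{u_i<u}2^{-i}$. The segments $I_u=[a(u),a(u+)]$ form an ordered
partition of $\R$, and $I_u$ has positive length exactly when $u$ is one of the $u_i$.
On $I_u$ put $b=u$, and let $g$ move continuously along $\bar\varphi(u)$ from
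$\varphi(u-)$ to $\varphi(u+)$. The function $b$ is monotone and onto, hence
continuous. If $v$ decreases to the right end of $I_u$, then $b(v)\to u+$, so all three
vertices of $\bar\varphi(b(v))$ tend to $\varphi(u+)$, and so does $g(v)$. Left ends
are treated in the same way. Thus $g$ is continuous.
\end{proof}

The substitution $u=b(v)$ formally turns the equation into $b(v)_t+\div_x g(v)=0$. From
now on $(b,g)$ is an arbitrary fixed pair with properties (\ref{bg}).

Let $\Omega$ be $\Pi$ or $\R^{n+1}$. By $\MV(\Omega)$ we denote the set of bounded
measure valued functions. These are families $\nu=(\nu_z)_{z\in\Omega}$ of Borel
probability measures on $\R$, supported in a common segment, for which
$\langle\nu_z,p\rangle=\int p\,d\nu_z$ is measurable in $z$ whenever $p\in C(\R)$. A
sequence $\nu^r$ with supports in a common segment \emph{converges weakly} to $\nu$ if
$\langle\nu^r_z,p\rangle\to\langle\nu_z,p\rangle$ weakly-$*$ in $L^\infty(\Omega)$ for
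all $p\in C(\R)$. In this case, for any fixed $\mu\in\MV(\Omega)$ and $P\in C(\R^2)$,
\begin{equation}\label{tensor}
\langle\mu_z\otimes\nu^r_z,P\rangle\to\langle\mu_z\otimes\nu_z,P\rangle
\quad\mbox{weakly-$*$ in } L^\infty(\Omega).
\end{equation}
Indeed, this is clear for $P(v,w)=p(v)q(w)$, and a general $P$ is a locally uniform
limit of polynomials.

\begin{definition}[\cite{Pan22}, cf. \cite{BGMS}]\label{def-es}
We call $\nu\in\MV(\Pi)$ a measure valued e.s. with initial function $u_0$ if for all
$k\in\R$ and all non-negative $f\in C_0^1(\bar\Pi)$
\begin{multline}\label{ent}
\int_\Pi\bigl\langle\nu_{t,x},\,|b(v)-b(k)|f_t+
\sign(v-k)(g(v)-g(k))\cdot\nabla_xf\bigr\rangle\,dtdx\\
+\int_{\R^n}|u_0(x)-b(k)|f(0,x)\,dx\ge0.
\end{multline}
A function $u\in L^\infty(\Pi)$ is an e.s. of (\ref{eq}) if, for some such $\nu$, the
image $b^*\nu_{t,x}$ of $\nu_{t,x}$ under $b$ is the Dirac mass $\delta_{u(t,x)}$ for
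a.e. $(t,x)\in\Pi$.
\end{definition}

By mollification, it is enough to require (\ref{ent}) for non-negative
$f\in C_0^\infty(\R^{n+1})$. We use two classical results without proof.

\begin{theorem}[\cite{Ta}, {\cite[Theorem~2]{Pan95}}]\label{th-comp}
Every sequence in $\MV(\Omega)$ with supports in a common segment has a weakly
convergent subsequence.
\end{theorem}

\begin{theorem}[Kruzhkov \cite{Kr}]\label{th-Kr}
Let $\psi\in C^\infty(\R,\R^n)$, $u_0\in L^\infty(\R^n)$ and $\varepsilon>0$. Then the
problem $u_t+\div_x\psi(u)=\varepsilon e^{-t}$, $u(0,x)=u_0(x)$ has a solution
$u\in L^\infty(\Pi)$ with $\|u\|_\infty\le\|u_0\|_\infty+\varepsilon$, in the following
sense: for all $l\in\R$ and all non-negative $f\in C_0^1(\bar\Pi)$
\begin{multline}\label{entKr}
\int_\Pi\bigl[|u-l|f_t+\sign(u-l)\bigl((\psi(u)-\psi(l))\cdot\nabla_xf+
\varepsilon e^{-t}f\bigr)\bigr]\,dtdx\\
+\int_{\R^n}|u_0(x)-l|f(0,x)\,dx\ge0.
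\end{multline}
\end{theorem}

The bound in Theorem~\ref{th-Kr} is Kruzhkov's comparison principle applied to the
solutions $\pm\|u_0\|_\infty+\varepsilon(1-e^{-t})$.

Without smoothness of the flux, uniqueness can fail. This happens for continuous
$\varphi$ when $n>1$ \cite{KrPa}, and for discontinuous $\varphi$ even when $n=1$
\cite[Example~3.1]{Pan22}. For a continuous flux, extremal e.s. were constructed in
\cite{ABK} and, for all bounded data, in \cite{Pan02}; see \cite{Pan19,Pan20} for
degenerate parabolic equations. Fluxes discontinuous in $u$ were studied in
\cite{Car,DFR,BGMS,GSWZ} under additional restrictions. The general result is the main
theorem of Panov's paper \cite{Pan22}. We prove it in the following form, where
$s^\pm=\max(\pm s,0)$.

\begin{theorem}\label{th-main}
For every $u_0\in L^\infty(\R^n)$ problem (\ref{eq}) has e.s. $u_+$ and $u_-$ with the
following property. If $\tilde u$ is any e.s., with any initial function
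$\tilde u_0\in L^\infty(\R^n)$, then for a.e. $t>0$
\begin{align}
\int_{\R^n}(\tilde u(t,x)-u_+(t,x))^+dx&\le\int_{\R^n}(\tilde u_0(x)-u_0(x))^+dx,
\label{main+}\\
\int_{\R^n}(u_-(t,x)-\tilde u(t,x))^+dx&\le\int_{\R^n}(u_0(x)-\tilde u_0(x))^+dx.
\label{main-}
\end{align}
In particular, $u_-\le u\le u_+$ a.e. in $\Pi$ for every e.s. $u$ of (\ref{eq}).
\end{theorem}

The proof in \cite{Pan22} has four stages: an a priori bound for $\int(u-c)^\pm dx$; a
comparison principle for solutions that are ordered outside a set of finite measure;
existence for integrable data, which uses the extremal solutions of \cite{ABK} and
moduli of continuity in $x$ and $t$; and a monotone approximation of the data. We
replace all four by one observation. In the inequality for $(\tilde u-u)^+$ the flux is
bounded by $C$ times the indicator function of the set $\{\tilde u>u\}$. If the equation
for $u$ carries a source $\varepsilon>0$, the same indicator function appears on the
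right with the factor $-\varepsilon$. Against a weight $\rho(x)$ with
$C|\nabla\rho|\le\varepsilon\rho$, the source therefore absorbs the flux, and no
condition at infinity is needed. A weak limit of the solutions with source, as
$\varepsilon\to0$, then lies above every measure valued e.s. In particular it lies above
itself, which forces it to be an e.s.

Several ingredients are borrowed. Adding $\varepsilon$ to the right-hand side is the
classical way to obtain Peano's maximal solution of an ordinary differential equation
\cite[Chapter~III]{Har}. Doubling of variables is due to Kruzhkov \cite{Kr}. Its measure
valued version, and the comparison of a measure valued solution with itself, come from
DiPerna \cite{Di}; see also \cite{Sz,Pan96}. The above bound on the flux is used in
\cite[Proposition~2.2]{Pan22}, and exponential weights appear in \cite{Pan19}. The
closest perturbation argument known to us is in \cite{GSWZ}, where a strictly
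dissipative source forces measure valued solutions to be Dirac masses; there the data
are integrable and the flux obeys a growth condition. We have not seen a source used to
absorb the flux at infinity.

Sections~\ref{sec-comp}--\ref{sec-main} contain the proof of Theorem~\ref{th-main}.
Section~\ref{sec-per} deduces uniqueness for periodic data. The one-dimensional weak
completeness theorem of \cite[Section~6]{Pan22} is a separate result and is not
considered here.

\section{Comparison of sub- and super-solutions}\label{sec-comp}

Let $H(s)=1$ for $s>0$ and $H(s)=0$ for $s\le0$. Put $\sigma(t)=H(t)e^{-t}$ and
\[
B(v,w)=(b(v)-b(w))^+, \qquad G(v,w)=H(v-w)(g(v)-g(w)).
\]
Both $B$ and $G$ are continuous on $\R^2$.

It is convenient to store the initial function in the half-space $t<0$. We say that
$\nu\in\MV(\R^{n+1})$ \emph{starts from} $u_0$ if $b^*\nu_{t,x}=\delta_{u_0(x)}$ a.e.
for $t<0$. Equivalently, $\langle\nu,b\rangle=u_0$ and $\langle\nu,b^2\rangle=u_0^2$
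there, so this property passes to weak limits. Every element of $\MV(\Pi)$ has an
extension starting from $u_0$: for $t<0$ take the Dirac mass at $\min b^{-1}(u_0(x))$.

For $\nu\in\MV(\R^{n+1})$ and $k\in\R$ define the following distributions on
$\R^{n+1}$:
\begin{align*}
E_k^+(\nu)&=\partial_t\langle\nu_{t,x},B(\cdot,k)\rangle+
\div_x\bigl[H(t)\langle\nu_{t,x},G(\cdot,k)\rangle\bigr],\\
E_k^-(\nu)&=\partial_t\langle\nu_{t,x},B(k,\cdot)\rangle+
\div_x\bigl[H(t)\langle\nu_{t,x},G(k,\cdot)\rangle\bigr].
\end{align*}
We have $B(v,k)+B(k,v)=|b(v)-b(k)|$, $G(v,k)+G(k,v)=\sign(v-k)(g(v)-g(k))$ and
$\int_{-\infty}^0f_t\,dt=f(0,x)$. Hence, if $\nu$ starts from $u_0$, condition
(\ref{ent}) says exactly that $E_k^+(\nu)+E_k^-(\nu)\le0$. This inequality splits in the
usual way, also in the presence of a source.

\begin{lemma}\label{lem-split}
Let $\varepsilon\ge0$, and suppose that for all $k\in\R$
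\begin{equation}\label{sum}
E_k^+(\nu)+E_k^-(\nu)\le\varepsilon\sigma\langle\nu,\sign(\cdot-k)\rangle.
\end{equation}
Then
\begin{equation}\label{weak}
\partial_t\langle\nu,b\rangle+\div_x[H(t)\langle\nu,g\rangle]=\varepsilon\sigma
\end{equation}
and, for all $k\in\R$,
\begin{align}
E_k^+(\nu)&\le\varepsilon\sigma,\label{sub}\\
E_k^-(\nu)&\le-\varepsilon\sigma\langle\nu,H(k-\cdot)\rangle.\label{super}
\end{align}
\end{lemma}

\begin{proof}
The left-hand side $W$ of (\ref{weak}) equals $E_k^+(\nu)-E_k^-(\nu)$ for every $k$. If
$k$ lies below the supports of the measures, then $E_k^-(\nu)=0$ and (\ref{sum}) reads
$W\le\varepsilon\sigma$. If $k$ lies above them, then $E_k^+(\nu)=0$ and (\ref{sum})
reads $-W\le-\varepsilon\sigma$. This proves (\ref{weak}). Adding it to (\ref{sum}), or
subtracting it, gives
$2E_k^\pm(\nu)\le\varepsilon\sigma\langle\nu,\sign(\cdot-k)\pm1\rangle$. It remains to
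note that $\sign(v-k)+1\le2$ and $\sign(v-k)-1\le-2H(k-v)$.
\end{proof}

We call $\mu\in\MV(\R^{n+1})$ a \emph{sub-solution} if $E_k^+(\mu)\le0$ for all $k$. We
call $\nu$ an \emph{$\varepsilon$-super-solution} if (\ref{super}) holds for all $k$. By
Lemma~\ref{lem-split} with $\varepsilon=0$, every measure valued e.s., extended as
above, is a sub-solution.

\begin{proposition}\label{pro-comp}
Let $\mu$ be a sub-solution starting from $\tilde u_0$, and let $\nu$ be an
$\varepsilon$-super-solution starting from $u_0$, where $\varepsilon>0$. Then for a.e.
$t>0$
\begin{equation}\label{comp}
\int_{\R^n}\langle\mu_{t,x}\otimes\nu_{t,x},B\rangle\,dx\le
\int_{\R^n}(\tilde u_0(x)-u_0(x))^+dx.
\end{equation}
\end{proposition}

\begin{proof}
Below $v,w$ range over a segment containing the supports of all $\mu_z$ and $\nu_z$.
Choose $C>0$ with $|G(v,w)|\le CH(v-w)$. Fix $T>0$ and
$0<\lambda\le\varepsilon e^{-T-1}/C$, and put
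\[
\rho(x)=e^{-\lambda\sqrt{1+|x|^2}}, \qquad f(t,x)=\alpha(t)\rho(x),
\]
where $0\le\alpha\in C_0^\infty((-\infty,T))$. Since $|\nabla_xf|\le\lambda f$,
\begin{equation}\label{absorb}
H(s)\,G(v,w)\cdot\nabla_xf\le\varepsilon\sigma(s)H(v-w)f
\quad\mbox{for all } s\le T+1.
\end{equation}

We double the variables, writing $z=(t,x)$ and $z'=(s,y)$. Let
$\omega\in C_0^\infty(\R^{n+1})$ be non-negative, with unit integral and with support in
$\{|t|\le1\}$. For $0<h<1$ set
\[
\omega_h(t,x)=h^{-n-2}\omega(t/h^2,x/h), \qquad F(z,z')=f(z)\,\omega_h(z-z').
\]
Then $F$ is a non-negative test function in each of $z,z'$ separately, and $F$ and its
first derivatives are integrable in $(z,z')$. On its support $|t-s|\le h^2$ and
$s\le T+1$.

Apply the inequality $E_w^+(\mu)\le0$ to $F(\cdot,z')$ and integrate with respect to
$d\nu_{z'}(w)\,dz'$. Apply (\ref{super}) with $k=v$ to $F(z,\cdot)$ and integrate with
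respect to $d\mu_z(v)\,dz$. The sum of the two results is
\begin{multline}\label{double}
\iint\bigl\langle\mu_z\otimes\nu_{z'},\ B\,(F_t+F_s)+
G\cdot\bigl(H(t)\nabla_xF+H(s)\nabla_yF\bigr)\\
-\varepsilon\sigma(s)H(v-w)F\bigr\rangle\,dzdz'\ge0.
\end{multline}
Here $F_t+F_s=f_t\,\omega_h$ and
\[
H(t)\nabla_xF+H(s)\nabla_yF=H(s)\,\omega_h\nabla_xf+(H(t)-H(s))\nabla_xF.
\]
By (\ref{absorb}), the contribution of $H(s)\,\omega_h\nabla_xf$ to (\ref{double}) is
absorbed by the source term. The function $(H(t)-H(s))\nabla_xF$ vanishes unless
$|t|\le h^2$, and $\int|\nabla_xF|\,dz'\le\const\cdot\rho(x)/h$. So its contribution is
$O(h)$. Therefore
\[
\int_{\R^{n+1}}\langle\mu_z\otimes\nu^h_z,B\rangle f_t\,dz\ge-\const\cdot h,
\qquad\mbox{where } \nu^h_z=\int\nu_{z'}\,\omega_h(z-z')\,dz'.
\]
The mollifications $\nu^h$ converge weakly to $\nu$ as $h\to0$, and $f_t$ is integrable.
By (\ref{tensor}) we obtain
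\[
\int m(t)\alpha'(t)\,dt\ge0, \qquad\mbox{where }
m(t)=\int_{\R^n}\langle\mu_{t,x}\otimes\nu_{t,x},B\rangle\rho(x)\,dx.
\]
Thus $m$ coincides a.e. on $(-\infty,T)$ with a non-increasing function. For a.e. $t<0$
it equals $\int(\tilde u_0-u_0)^+\rho\,dx$. Hence $m(t)\le\int(\tilde u_0-u_0)^+dx$ for
a.e. $t\in(0,T)$. As $\lambda$ decreases to $0$ along a sequence, $\rho$ increases to
$1$, and monotone convergence gives (\ref{comp}) for a.e. $t\in(0,T)$. Since $T$ is
arbitrary, the proposition follows.
\end{proof}

\begin{remark}
For $\varepsilon=0$ the proposition is false, because it would imply uniqueness of e.s.
\end{remark}

\section{Existence of super-solutions}\label{sec-ex}

Fix $u_0\in L^\infty(\R^n)$. Let $M=\|u_0\|_\infty+1$, and choose $R>0$ with $b(-R)<-M$
and $b(R)>M$.

\begin{proposition}\label{pro-ex}
For each $\varepsilon\in(0,1]$ there is $\nu^\varepsilon\in\MV(\R^{n+1})$, with supports
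in $[-R,R]$, that starts from $u_0$ and satisfies (\ref{sub}) and (\ref{super}) for all
$k\in\R$.
\end{proposition}

\begin{proof}
Let $\theta_r$, $r\in\N$, be standard non-negative mollifiers on $\R$. Put
$b_r(v)=(\theta_r*b)(v)+v/r$ and $g_r=\theta_r*g$. Then $b_r$ is an increasing smooth
diffeomorphism of $\R$, and $(b_r,g_r)\to(b,g)$ locally uniformly. We consider only $r$
so large that $b_r(-R)<-M$ and $b_r(R)>M$.

Let $u_r$ be the solution given by Theorem~\ref{th-Kr} for $\psi=g_r\circ b_r^{-1}$,
extended by $u_0(x)$ for $t<0$. Put $v_r=b_r^{-1}(u_r)$. Since $|u_r|\le M$, we have
$|v_r|\le R$. Inequality (\ref{entKr}) with $l=b_r(k)$ is condition (\ref{sum}) for
$\nu=\delta_{v_r}$ and the pair $(b_r,g_r)$. By Lemma~\ref{lem-split}, $\delta_{v_r}$
satisfies (\ref{sub}) and (\ref{super}) for this pair.

By Theorem~\ref{th-comp}, a subsequence of $\delta_{v_r}$ converges weakly to some
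$\nu^\varepsilon$. On the set $t<0$ we have $b_r(v_r)=u_0$, so $b(v_r)\to u_0$ uniformly
there, and $\nu^\varepsilon$ starts from $u_0$. The functions $B,G$ built from
$(b_r,g_r)$ converge locally uniformly to those built from $(b,g)$. Hence the left-hand
sides of (\ref{sub}) and (\ref{super}) converge to $E_k^\pm(\nu^\varepsilon)$ in
$\D'(\R^{n+1})$. This gives (\ref{sub}) for $\nu^\varepsilon$. It also gives
\[
E_k^-(\nu^\varepsilon)\le-\varepsilon\sigma\langle\nu^\varepsilon,p\rangle
\]
for every continuous $p\le H(k-\cdot)$. Taking $p(v)=\min(1,j(k-v)^+)$ and letting
$j\to\infty$, we get (\ref{super}).
\end{proof}

\section{The largest and the smallest e.s.}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{th-main}]
By Theorem~\ref{th-comp}, the functions $\nu^\varepsilon$ of Proposition~\ref{pro-ex}
converge weakly to some $\nu$ along a sequence $\varepsilon\to0$. The limit starts from
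$u_0$, and (\ref{sub}), (\ref{super}) give $E_k^\pm(\nu)\le0$ for all $k$. So $\nu$ is a
sub-solution, and its restriction to $\Pi$ is a measure valued e.s. with initial
function $u_0$.

Let $\mu$ be any sub-solution starting from $\tilde u_0$, and let
$K=\int(\tilde u_0-u_0)^+dx$. We claim that
\begin{equation}\label{key}
\int_{\R^n}\langle\mu_{t,x}\otimes\nu_{t,x},B\rangle\,dx\le K
\quad\mbox{for a.e. } t>0.
\end{equation}
We may assume $K<\infty$. By Proposition~\ref{pro-comp}, for all $N>0$ and $0<t_1<t_2$,
\[
\int_{t_1}^{t_2}\int_{|x|<N}
\langle\mu_{t,x}\otimes\nu^\varepsilon_{t,x},B\rangle\,dxdt\le K(t_2-t_1).
\]
By (\ref{tensor}) the same holds with $\nu$ in place of $\nu^\varepsilon$. Letting
$N\to\infty$ and using that $t_1,t_2$ are arbitrary, we obtain (\ref{key}).

First take $\mu=\nu$ and $\tilde u_0=u_0$ in (\ref{key}). Then
\[
\iint(b(v)-b(w))^+d\nu_{t,x}(v)\,d\nu_{t,x}(w)=0 \quad\mbox{a.e. in } \Pi.
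\]
By symmetry in $v$ and $w$, the function $b$ is constant $\nu_{t,x}$-a.e. In other
words, $b^*\nu_{t,x}=\delta_{u_+(t,x)}$ with $u_+=\langle\nu,b\rangle\in L^\infty(\Pi)$.
Thus $u_+$ is an e.s. of (\ref{eq}).

Next let $\tilde u$ be any e.s. with initial function $\tilde u_0$. Take for $\mu$ a
corresponding measure valued e.s., extended so as to start from $\tilde u_0$. Then
$\langle\mu\otimes\nu,B\rangle=(\tilde u-u_+)^+$ in $\Pi$, and (\ref{key}) is
(\ref{main+}).

Finally, the pair $\hat b(v)=-b(-v)$, $\hat g(v)=-g(-v)$ also satisfies (\ref{bg}). The
substitution $v\to-v$, $k\to-k$ in (\ref{ent}) shows that $u$ is an e.s. for $(b,g)$
with initial function $u_0$ if and only if $-u$ is an e.s. for $(\hat b,\hat g)$ with
initial function $-u_0$. Let $\hat u_+$ be the solution constructed above for
$(\hat b,\hat g)$ and $-u_0$. Then $u_-=-\hat u_+$ is an e.s. of (\ref{eq}), and
(\ref{main+}) for $-\tilde u$ and $\hat u_+$ is (\ref{main-}).
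\end{proof}

The monotonicity and stability statements of \cite[Section~4]{Pan22} are special cases
of (\ref{main+}) and (\ref{main-}).

\begin{corollary}\label{cor-stab}
Let $u_1,u_2$ be the largest e.s. with initial functions
$u_{10},u_{20}\in L^\infty(\R^n)$. Then for a.e. $t>0$
\begin{align*}
\int_{\R^n}(u_1(t,x)-u_2(t,x))^+dx&\le\int_{\R^n}(u_{10}(x)-u_{20}(x))^+dx,\\
\int_{\R^n}|u_1(t,x)-u_2(t,x)|\,dx&\le\int_{\R^n}|u_{10}(x)-u_{20}(x)|\,dx.
\end{align*}
In particular, $u_{10}\le u_{20}$ implies $u_1\le u_2$. The same holds for the smallest
e.s.
\end{corollary}

\begin{proof}
The first inequality is (\ref{main+}) with $\tilde u=u_1$ and $u_+=u_2$. Interchanging
the indices and adding gives the second. For the smallest e.s. use (\ref{main-}).
\end{proof}

\section{Periodic initial data}\label{sec-per}

For completeness we deduce uniqueness in the periodic case. The argument is that of
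\cite[Theorem~5.1]{Pan22}.

\begin{theorem}\label{th-per}
If $u_0$ is periodic with respect to a lattice of rank $n$, then the e.s. of (\ref{eq})
is unique and has the same periods in $x$.
\end{theorem}

\begin{proof}
A shift by a period maps the set of e.s. onto itself and preserves order. It therefore
fixes $u_+$ and $u_-$. So $U=u_+-u_-\ge0$ is periodic in $x$; we extend it by zero for
$t<0$. Subtracting the identities (\ref{weak}), with $\varepsilon=0$, for the two
solutions, we find $U_t+\div_xQ=0$ in $\D'(\R^{n+1})$ with a bounded vector $Q$.

Test this identity with $\alpha(t)N^{-n}\beta(x/N)$, where $\alpha\in C_0^\infty(\R)$,
$\beta\in C_0^\infty(\R^n)$ and $\int\beta=1$. The term containing $Q$ is $O(1/N)$. As
$N\to\infty$ we get $\int\bar U(t)\alpha'(t)\,dt=0$, where $\bar U(t)$ is the mean of
$U(t,\cdot)$ over a periodicity cell. Hence $\bar U$ is a.e. constant, and it vanishes
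for $t<0$. Since $U\ge0$, it follows that $u_+=u_-$.
\end{proof}

The a priori bounds with which the proof in \cite{Pan22} begins are now consequences.

\begin{corollary}
For every e.s. $u$ of (\ref{eq}), every $c\in\R$ and a.e. $t>0$
\[
\int_{\R^n}(u(t,x)-c)^\pm dx\le\int_{\R^n}(u_0(x)-c)^\pm dx.
\]
In particular, $\essinf u_0\le u\le\esssup u_0$ a.e. in $\Pi$.
\end{corollary}

\begin{proof}
The constant $c$ is an e.s. with initial function $c$: take the Dirac mass at any fixed
point of $b^{-1}(c)$. By Theorem~\ref{th-per} it is both the largest and the smallest
one. Now apply (\ref{main+}) and (\ref{main-}) with $u_\pm=c$ and $\tilde u=u$.
\end{proof}

\end{document}
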